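\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dmo}{\mathbb{D}\setminus\{0\}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cont}{\operatorname{Cont}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\title{A first-moment approach to the Minkowski content of three-dimensional loop-erased random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
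\maketitle

\begin{abstract}
Hern\'andez-Torres, Li and Shiraishi showed that the Minkowski content of the scaling limit of three-dimensional loop-erased random walk (LERW) exists and is a constant multiple of the limiting occupation measure. We give a short proof of this theorem, with a polynomial rate of convergence in $L^1$. It needs neither sharp ball-hitting asymptotics nor any two-point estimate. Both existence and identification follow from one first-moment formula, which we derive from Lawler's theorem on the two-sided LERW.
\end{abstract}

\tableofcontents

\section{Introduction}\label{se:intro}

Loop-erased random walk (LERW), introduced by Lawler \cite{Law80}, is one of the few self-avoiding lattice models whose scaling limit is known to exist in every dimension. The lattice path comes with a clock, namely its number of steps, and one would like to read the limit of this clock from the geometry of the limiting curve. In the plane the limit is ${\rm SLE}_2$. Lawler and Rezaei \cite{LR} constructed its Minkowski content, and Lawler and Viklund \cite{LV} proved that this content is the limiting clock.

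In three dimensions, the scaling limit $\KK$ of the trace was constructed by Kozma \cite{Koz}; see \cite{CLS} for a recent characterization. Sapozhnikov and Shiraishi \cite{SS} showed that $\KK$ is a simple curve. Shiraishi \cite{Growth,Hausdorff} showed that the growth exponent $\beta\in(1,5/3]$ exists and is the Hausdorff dimension of $\KK$. Li and Shiraishi \cite{Escape,Natural} then proved that the normalized counting measure on the path converges to a measure $\mu$ on $\KK$.

Hern\'andez-Torres, Li and Shiraishi \cite{HLS} identified $\mu$ with a multiple of the Minkowski content of $\KK$. Theirs is, to our knowledge, the only proof so far. It verifies the criterion of \cite{LR,HLLS}, which asks for one- and two-point Green's functions with rates of convergence. To do so, it establishes a continuity property of hitting probabilities, sharp asymptotics for hitting a point and a ball at every scale, and a two-ball estimate based on the decoupling of \cite{Natural}. A further $L^2$ argument identifies the limit. In this work we show that the theorem can be reached without any of these steps.

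\subsection{Main results}

Let $\DD$ be the open unit ball of $\R^3$. For real $m\geq1$ put $\DD_m=\DD\cap m^{-1}\Z^3$. Let $\eta_m$ be the chronological loop-erasure of a simple random walk on $m^{-1}\Z^3$, run from $0$ until it leaves $\DD_m$. With $\hat x_m$ a lattice point nearest to $(1/2,0,0)$, set
\[
f_m=m^3P(\hat x_m\in\eta_m),\qquad \mu_m=f_m^{-1}\sum_{z\in\eta_m\cap\DD_m}\delta_z .
\]
We denote by $(\KK,\mu)$ the limit in law of $(\eta_m,\mu_m)$. For $G\subset\R^3$ let $B(G,r)=\{y:\dist(y,G)\le r\}$, and let
\[
\cont_\beta(G)=\lim_{r\to0}r^{\beta-3}\Vol(B(G,r))
\]
be the Minkowski content of $G$, when the limit exists. A dyadic box is a set of the form $2^{-n}(k+(0,1]^3)$ with $n\ge1$ and $k\in\Z^3$.

\begin{theorem}\label{thm:main}
There is a universal constant $c_0\in(0,\infty)$ such that, almost surely, $\cont_\beta(\KK\cap V)$ exists and
\begin{equation}\label{eq:main}
\cont_\beta(\KK\cap V)=c_0\,\mu(V)
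\end{equation}
for every Borel set $V$ with $\overline V\subset\Dmo$ and $\mu(\partial V)=0$. Almost surely, these sets include all dyadic boxes with closure in $\Dmo$.
\end{theorem}

This contains \cite[Theorem 1.1]{HLS}. We deduce it from a quantitative statement. A \emph{test function} is a Lipschitz function $\varphi\geq0$, not identically zero, with compact support in $\Dmo$. For a compact set $K$ write
\[
J_r(K)=J_r^\varphi(K)=r^{\beta-3}\int_{B(K,r)}\varphi(y)\,dy .
\]

\begin{theorem}\label{thm:rate}
There are universal constants $c_0,\delta\in(0,\infty)$ such that for every test function $\varphi$ and all $r\in(0,1)$,
\[
E\big|J_r^\varphi(\KK)-c_0\,\mu(\varphi)\big|\le C(\varphi)\,r^\delta .
\]
\end{theorem}

The proof also shows that the normalization $f_m$ can be made explicit along all real scales, as in \cite[Theorem 1.7]{HLS}.

\begin{cor}\label{cor:scaling}
As $m\to\infty$ through the reals, $m^{-\beta}f_m$ has a positive finite limit.
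\end{cor}

\begin{rem}
The pointwise asymptotics in \cite[Theorems 1.3, 1.4 and 1.6]{HLS} are of independent interest. We neither use nor reprove them. The results we do use are stated in Section \ref{se:facts}, and none comes from \cite{HLS}. Besides the convergence theorem that defines $\mu$, the main one is Lawler's theorem \cite{TwoSided} on the law of a discrete LERW near one of its vertices. The coupling behind that theorem also underlies the estimates of \cite{Escape} from which \cite{HLS} starts.
\end{rem}

\subsection{Proof overview}

Split the $s$-neighborhood of $\eta_m$ into cells, giving to each vertex $z$ the volume it adds to the neighborhood of its past. Around $z$, cut out a short piece of the path, which we call the window. Up to small errors, Lawler's theorem says that the mean volume of the cell, given the path outside the window, is a deterministic number. Summing over $z$, we find
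\begin{equation}\label{eq:idea}
E[H(\KK)J_s(\KK)]\approx a_r(sm)\,T_{r,m}(H),\qquad s\in[r/2,r],
\end{equation}
for every functional $H$ with values in $[0,1]$ that is insensitive to the removal of one window. Here $a_r$ does not depend on $H$, and $T_{r,m}$ does not depend on $s$.

The main observation is that $H$ may be a smoothed indicator of the event $\{J_s>J_{s'}\}$. Indeed, a typical window lies in a ball of radius $r^{3/4}$, so a trivial volume bound shows that it changes $J_s$ by $O(r^{1/4})$. With this choice, \eqref{eq:idea} bounds $E(J_s-J_{s'})_+$ in terms of $a_r(sm)-a_r(s'm)$. We never need the asymptotics of $a_r$. A bounded function cannot gain a fixed amount at every step of a geometric progression, and we are free to choose $m$. Hence $J_r(\KK)$ is Cauchy in $L^1$. Taking $H$ to be Lipschitz in the same formula identifies the limit.

Several ingredients have antecedents. Counting what each step adds to the past goes back to the work of Dvoretzky and Erd\H{o}s \cite{DE} on the range of random walk. Testing a sum against a function that barely depends on any one summand is the local dependence idea of Stein's method \cite{Stein}. Comparing local counts by separating local from global behavior is the strategy of \cite{GPS,Natural}, where it is carried out in $L^2$. As in \cite{HLS}, we estimate continuum quantities on the lattice. For CLE gaskets, Miller and Yuan \cite{MY} recently obtained the Minkowski content by a different law of large numbers, based on resampling and self-similarity.

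\subsection{Organization of this work}

Section \ref{se:facts} collects the known results we use. Section \ref{se:back} bounds the probability that LERW returns to a small ball. Section \ref{se:onept} proves \eqref{eq:idea}, and Section \ref{se:proof} derives the main results from it.

Constants $C$ may change from line to line. From Section \ref{se:back} on, they may depend on a fixed test function $\varphi$, and so may the meaning of ``$r$ is small''. Any other dependence is indicated. We always let $m\to\infty$ before $r\to0$.

\section{Notation and known results}\label{se:facts}

Numbered references to articles follow their arXiv versions.

\subsection{General notation}

We write $B(y,r)=B(\{y\},r)$ for closed balls, and identify a lattice path with its set of vertices when convenient. Let $\HH$ be the space of non-empty compact subsets of $\R^3$ with the Hausdorff metric.

For $K\in\HH$ and $r>0$, each point of $\{y:\dist(y,K)=r\}$ lies on the boundary of an open ball disjoint from this set. The set therefore has no Lebesgue density points, and so has volume zero. By dominated convergence,
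\begin{equation}\label{eq:cont}
K\mapsto\int_{B(K,r)}\psi(y)\,dy\quad\text{is bounded and continuous on }\HH
\end{equation}
for each integrable $\psi$.

\subsection{The scaling limit and rough estimates}

\begin{itemize}
\item[(F1)] \emph{Convergence} \cite[Theorems 1.1--1.3]{Natural}. As $m\to\infty$ through the reals, $(\eta_m,\mu_m)$ converges in law to $(\KK,\mu)$, for the Hausdorff and weak topologies. The measure $\mu$ is a measurable function of $\KK$ and has support $\KK$. Parametrized at constant speed by $[0,1]$, the curves $\eta_m$ converge in law, for the uniform norm, to an injective curve $\eta$ with trace $\KK$.

\item[(F2)] \emph{Length.} The numbers $\kappa_m=m^{-\beta}f_m$ are bounded away from $0$ and $\infty$ for large $m$ \cite[(1.3)]{Natural}. The number of steps $M_m$ of $\eta_m$ satisfies $EM_m\le Cm^\beta$ \cite[Corollary 1.3]{Escape} and $P(M_m\ge tEM_m)\le2e^{-ct}$ for $t\geq1$ \cite[Theorem 1.1.4]{Growth}. In particular, $\limsup_mE[\mu_m(\R^3)^2]<\infty$.

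\item[(F3)] \emph{Dimension.} Almost surely $\KK$ meets $\partial\DD$ in one point \cite[Theorem 1.2]{SS} and $\dim_H\KK=\beta$ \cite{Hausdorff}. For compact $U\subset\Dmo$ and $\varepsilon>0$, the estimate \cite[Lemma 7.1]{SS}, which gives the upper bound on the dimension, yields
\[
P(\KK\cap B(y,\rho)\ne\emptyset)\le C(U,\varepsilon)\rho^{3-\beta-\varepsilon},\qquad y\in U,\ \rho\in(0,1).
\]

\item[(F4)] \emph{Dyadic scales} \cite[Theorem 1.1]{Escape}. For compact $U\subset\Dmo$, integer $n\geq1$ and $z\in U$, we have $P(z\in\eta_{2^n})\le C(U)2^{(\beta-3)n}$. Moreover, $\kappa_{2^n}$ converges. (The last fact is used only for Corollary \ref{cor:scaling}.)
\end{itemize}

\subsection{Loop measure and the two-sided LERW}

Let $\mathfrak m$ be the random walk loop measure. For a path $\omega$ and a finite lattice set $A$, put
\[
F_\omega(A)=\exp\big(\mathfrak m\{\text{loops in $A$ that meet }\omega\}\big).
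\]
Write $|\omega|$ for the number of steps of $\omega$. For a self-avoiding path $\gamma$ from $0$, stopped on leaving $\DD_m$, one has \cite[Chapter 9]{LL}
\begin{equation}\label{eq:law}
P(\eta_m=\gamma)=6^{-|\gamma|}F_\gamma(\DD_m).
\end{equation}
On $\Z^3$, for $1\le R\le R'$,
\begin{equation}\label{eq:loops}
1-\exp\big(-\mathfrak m\{\text{loops that meet both $B(0,R)$ and }B(0,R')^c\}\big)\le CR/R'.
\end{equation}
This is \cite[Lemma 2.6]{TwoSided} for loops avoiding the origin. Those through the origin have mass $O(1/R')$ by the standard Green's function estimates.

Let $\hat\eta=(\hat\eta(i))_{i\in\Z}$ be the two-sided LERW on $\Z^3$, with $\hat\eta(0)=0$. For a self-avoiding path $\omega$ through $0$, let $\omega|_R$ be its maximal subpath that contains $0$ and stays in $B(0,R)$.

\begin{theorem}[Lawler {\cite[Theorem 1]{TwoSided}}]\label{thm:lawler}
There are universal $u>0$ and $C<\infty$ with the following property. Let $R\ge1$ and $R'\ge CR$. Let $A\subset\Z^3$ be a finite set containing $B(0,R')\cap\Z^3$ that is simply connected, meaning that $A$ and $\Z^3\setminus A$ are connected. Let $x,x'$ be distinct points of its outer boundary. Among the self-avoiding paths from $x$ to $x'$ through $0$ with all other vertices in $A$, assumed to exist, sample $\omega$ with probability proportional to $6^{-|\omega|}F_\omega(A)$. Then for every function $\Phi\ge0$,
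\[
E\,\Phi(\omega|_R)=E\,\Phi(\hat\eta|_R)\,\big[1+O\big((R/R')^u\big)\big],
\]
with a universal implied constant.
\end{theorem}

In \cite{TwoSided} this is stated for the probability of each path, with radii that are powers of $e$. The form above follows by rounding the radii and summing. Decreasing $u$ if necessary, we assume $u\le\beta-1$, and we fix
\[
\theta=(\beta-1)/20,\qquad\delta=\theta u/2 .
\]

\section{A backtracking estimate}\label{se:back}

Fix a test function $\varphi$, and put
\[
d=\tfrac13\dist(\supp\varphi,\{0\}\cup\partial\DD),\qquad U=B(\supp\varphi,d).
\]
By (F1), \eqref{eq:cont} and (F3) with $\varepsilon=\delta$, for $\rho\in(0,1)$ we have
\begin{equation}\label{eq:vol}
\limsup_{m\to\infty}E\Vol(U\cap B(\eta_m,\rho))\le C\rho^{3-\beta-\delta}.
\end{equation}

For $\rho<\rho'$, let $N_y(\rho,\rho')$ be the largest number of visits of $\eta_m$ to $B(y,\rho)$ that can be chosen so that the path leaves $B(y,\rho')$ between any two of them.

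\begin{lemma}\label{lem:back}
If $\rho'\le d/2$ and $\rho/\rho'$ is below a universal constant, then
\[
\limsup_{m\to\infty}\int_UE\big[(N_y(\rho,\rho')-1)_+\big]\,dy\le C\rho^2(\rho')^{1-\beta-\delta}.
\]
\end{lemma}

\begin{proof}
We use a standard Harnack argument for the conditioned walk; compare \cite{BM}. Fix $y\in U$ and take $m$ large, uniformly in $y$. Condition on $\eta_m$ up to the first time $\tau$ that it enters $B(y,2\rho')$, assuming that it does. By the domain Markov property \cite[Proposition 7.3.1]{Lawb}, the rest of $\eta_m$ is the loop-erasure of a walk $Y$ conditioned to leave $\DD_m$ before returning to $\eta_m[0,\tau]$. After its first step, $Y$ is the $h$-transform of simple random walk by
\[
h(v)=P^v\big(\text{the walk leaves $\DD_m$ before hitting }\eta_m[0,\tau]\big).
\]
This function is nonnegative and harmonic in $B(y,3\rho'/2)$. By Harnack's inequality \cite[Theorem 6.3.9]{LL}, its values on $B(y,5\rho'/4)$ are comparable up to a universal factor.

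To reach $B(y,\rho)$ from outside $B(y,\rho')$, the walk $Y$ must first visit a vertex $v$ with $\rho'<|v-y|\le\rho'+1/m$. From there, its probability of hitting $B(y,\rho)$ is at most a constant times that of simple random walk. It is thus at most $C_1\rho/\rho'$ with $C_1$ universal \cite[Proposition 1.5.10]{Lawb}. By the strong Markov property, $Y$ makes $k$ such trips with probability at most $(C_1\rho/\rho')^k$.

The loop-erasure of $Y$ is a subsequence of $Y$, so it makes no more trips than $Y$ does. Summing over $k\ge2$, when $C_1\rho/\rho'\le1/2$ we get
\[
E\big[(N_y(\rho,\rho')-1)_+\big]\le C(\rho/\rho')^2\,P\big(\eta_m\cap B(y,2\rho')\ne\emptyset\big).
\]
Now integrate over $U$ and use \eqref{eq:vol}.
\end{proof}

\section{A weighted one-point estimate}\label{se:onept}

In this section we prove \eqref{eq:idea}. For small $r$, set
\[
\lambda=r^{-\theta},\qquad\ell=\lambda^2r,\qquad\text{so that}\quad r\ll\lambda r\ll\ell\ll r^{3/4}.
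\]
The choice of $\theta$, $u$ and $\delta$ gives
\begin{equation}\label{eq:exponents}
\lambda^4r^{(\beta-1)/4}=\lambda^{-1}\le\lambda^{1-\beta}\le\lambda^{-u}=r^{2\delta},\qquad r^{1/10}\le r^{2\delta}.
\end{equation}
Throughout, $m$ is large depending on $r$, and $\sum_z$ denotes a sum over the vertices $z$ of $\eta_m$ in $\supp\varphi$.

\subsection{Conditioning outside a window}

Let $z\in\supp\varphi$ be a vertex of $\eta_m$, and let $x$ and $x'$ be the first and last vertices of $\eta_m$ in $B(z,\ell)$. They cut the path into three pieces,
\[
\eta_m=\eta^-\oplus\omega_z\oplus\eta^+,
\]
where the \emph{window} $\omega_z$ runs from $x$ to $x'$. We write $\eta^z$ for the pair $(\eta^-,\eta^+)$ and also for the set $\eta^-\cup\eta^+$. Let $w_z=\max_{v\in\omega_z}|v-z|$ be the radius of the window.

The domain $\DD_m\setminus\eta^z$ need not be simply connected, so we insert a weight before applying Theorem \ref{thm:lawler}. Let $A$ be the component of $z$ in $(B(z,d)\cap m^{-1}\Z^3)\setminus\eta^z$, and set
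\[
q_z=1_{\{w_z\le d\}}\,\frac{F_{\omega_z}(A)}{F_{\omega_z}(\DD_m\setminus\eta^z)} .
\]

\begin{lemma}\label{lem:window}
We have $0\le q_z\le1$ and $1-q_z\le Cw_z$. Moreover, for a fixed lattice point $z\in\supp\varphi$, any $L\in[1/m,\lambda r]$ and any functions $G,\Phi\ge0$,
\begin{multline*}
E\Big[q_z\,G(\eta^z)\,\Phi\big((m(\eta_m-z))|_{Lm}\big);\,z\in\eta_m\Big]\\
=E\big[\Phi(\hat\eta|_{Lm})\big]\,E\big[q_z\,G(\eta^z);\,z\in\eta_m\big]\,\big[1+O(\lambda^{-u})\big].
\end{multline*}
\end{lemma}

\begin{proof}
Since $A\subset\DD_m\setminus\eta^z$, we have $q_z\le1$. Suppose $w_z\le d$. A loop in $\DD_m\setminus\eta^z$ that meets $\omega_z$ but does not lie in $A$ must meet both $B(z,w_z)$ and $B(z,d)^c$. Thus \eqref{eq:loops} gives $1-q_z\le Cw_z/d$. If $w_z>d$, this bound is trivial.

Now fix a value of $\eta^z$. The possible windows are exactly the self-avoiding paths $\omega$ from $x$ to $x'$ through $z$ whose other vertices lie in $\DD_m\setminus\eta^z$. Sorting loops by whether they meet $\eta^z$, we see from \eqref{eq:law} that the conditional probability of $\omega$ is proportional to $6^{-|\omega|}F_\omega(\DD_m\setminus\eta^z)$. Multiplication by $q_z$ turns this weight into $6^{-|\omega|}F_\omega(A)$ if those other vertices lie in $A$, and into $0$ otherwise.

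The set $A$ is connected and contains all lattice points of $B(z,\ell/2)$. Its complement is connected too. Indeed, the paths $\eta^-$ and $\eta^+$ both reach the exterior of $B(z,d)$, and every other component of $(B(z,d)\cap m^{-1}\Z^3)\setminus\eta^z$ is adjacent to one of these paths or to that exterior. So, unless all the weights vanish, Theorem \ref{thm:lawler} applies with $R=Lm$ and $R'=\ell m/2$. As $R/R'\le2/\lambda$, multiplying by $G(\eta^z)$ and averaging over $\eta^z$ proves the claim.
\end{proof}

\subsection{The first-moment formula}

Call a continuous function $H:\HH\to[0,1]$ \emph{$r$-stable} if $|H(K)-H(K')|\le r^{1/10}$ whenever $K$ and $K'$ coincide outside a ball of radius $r^{3/4}$ which they both meet. Define
\begin{align*}
T_{r,m}(H)&=m^{-\beta}\,E\sum_z\varphi(z)\,q_z\,H(\eta^z),\\
a_r(R)&=R^{\beta-3}\,E\Vol\Big(B(0,R)\setminus\bigcup_{i<0:\ \hat\eta[i,0]\subset B(0,\lambda R)}B(\hat\eta(i),R)\Big).
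\end{align*}
The function $a_r$ is nonnegative and does not depend on $\varphi$. By (F2), $0\le T_{r,m}(H)\le C$.

\begin{prop}\label{prop:key}
For all small $r$, all $s\in[r/2,r]$ and all $r$-stable $H$,
\[
\limsup_{m\to\infty}\Big|E\big[H(\KK)J_s(\KK)\big]-a_r(sm)\,T_{r,m}(H)\Big|\le Cr^\delta .
\]
\end{prop}

\begin{proof}
To a vertex $z=\eta_m(j)$ we attach the cell $Q_z$ and its local version $Q_z'\supset Q_z$:
\[
Q_z=B(z,s)\setminus\bigcup_{i<j}B(\eta_m(i),s),\qquad
Q'_z=B(z,s)\setminus\bigcup_{i<j:\ \eta_m[i,j]\subset B(z,\lambda s)}B(\eta_m(i),s).
\]
The cells $Q_z$ partition $B(\eta_m,s)$. We compare $\Sigma_0=H(\eta_m)J_s(\eta_m)$ in turn with
\begin{align*}
\Sigma_1&=s^{\beta-3}\sum_z\varphi(z)\,H(\eta_m)\Vol(Q_z),\\
\Sigma_2&=s^{\beta-3}\sum_z\varphi(z)\,q_zH(\eta^z)\Vol(Q_z),\\
\Sigma_3&=s^{\beta-3}\sum_z\varphi(z)\,q_zH(\eta^z)\Vol(Q'_z).
\end{align*}
Put $W=s^{\beta-3}\Vol(U\cap B(\eta_m,s))$. By \eqref{eq:vol}, $\limsup_mEW\le Cr^{-\delta}$.

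\smallskip\noindent\emph{Step 1: freezing $\varphi$ on each cell.}
Since $\varphi$ is Lipschitz, $|\Sigma_0-\Sigma_1|\le CrW$.

\smallskip\noindent\emph{Step 2: removing the window.}
If $w_z\le r^{3/4}$, then stability and Lemma \ref{lem:window} give $|H(\eta_m)-q_zH(\eta^z)|\le Cr^{1/10}$. Suppose instead that $w_z>r^{3/4}$, and let $y\in Q_z$. The window starts and ends in $B(y,2\ell)$, and it leaves $B(y,r^{3/4}/2)$ in between. As the cells are disjoint,
\[
|\Sigma_1-\Sigma_2|\le Cr^{1/10}W+Cs^{\beta-3}\Vol\big\{y\in U:N_y(2\ell,r^{3/4}/2)\ge2\big\}.
\]
By Lemma \ref{lem:back}, for large $m$ the last term has mean at most
\[
Cr^{\beta-3}\,\ell^2\,r^{\frac34(1-\beta-\delta)}\le Cr^{-\delta}\lambda^4r^{(\beta-1)/4}.
\]

\smallskip\noindent\emph{Step 3: localizing the cells.}
Suppose $y\in Q'_z\cap Q'_{z'}$, where $z$ precedes $z'$ on the path. By the definition of $Q'_{z'}$, the path from $z$ to $z'$ leaves $B(z',\lambda s)$, and hence it leaves $B(y,\lambda s/2)$. So each $y\in B(\eta_m,s)$ lies in at most $N_y(s,\lambda s/2)$ of the sets $Q'_z$. For exactly one of these it also lies in $Q_z$. Therefore
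\[
0\le\Sigma_3-\Sigma_2\le Cs^{\beta-3}\int_U\big(N_y(s,\lambda s/2)-1\big)_+\,dy .
\]
By Lemma \ref{lem:back}, for large $m$ the right side has mean at most
\[
Cs^{\beta-1}(\lambda s)^{1-\beta-\delta}\le Cr^{-\delta}\lambda^{1-\beta}.
\]

\smallskip\noindent\emph{Step 4: averaging over the window.}
The three steps and \eqref{eq:exponents} give $\limsup_mE|\Sigma_0-\Sigma_3|\le Cr^\delta$. Since $\Sigma_0\le CW$, we also get $\limsup_mE\Sigma_3\le Cr^{-\delta}$.

The volume of $Q'_z$ is a function of $(m(\eta_m-z))|_{\lambda sm}$. Evaluated on $\hat\eta|_{\lambda sm}$, this function has mean $m^{-3}(sm)^{3-\beta}a_r(sm)$. Applying Lemma \ref{lem:window} at each lattice point, with $L=\lambda s$, we obtain
\[
E\Sigma_3=a_r(sm)\,T_{r,m}(H)\,\big[1+O(r^{2\delta})\big].
\]
Hence $\limsup_m|E\Sigma_3-a_r(sm)T_{r,m}(H)|\le Cr^\delta$. Finally, $E\Sigma_0\to E[H(\KK)J_s(\KK)]$ by (F1) and \eqref{eq:cont}.
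\end{proof}

\subsection{Comparison with the occupation measure}

For a fixed Lipschitz $H$, the factor $T_{r,m}(H)$ has a simple meaning.

\begin{lemma}\label{lem:T}
If $H:\HH\to[0,1]$ is Lipschitz, then
\[
\lim_{r\to0}\limsup_{m\to\infty}\Big|T_{r,m}(H)-\kappa_mE\big[H(\KK)\mu(\varphi)\big]\Big|=0 .
\]
\end{lemma}

\begin{proof}
For a curve $\gamma$, let
\[
\Delta_\ell(\gamma)=\sup\big\{\diam\gamma[t,t']:\ t\le t',\ |\gamma(t)-\gamma(t')|\le2\ell\big\}.
\]
This is upper semicontinuous for the uniform norm. If $\gamma$ is injective, it decreases to $0$ as $\ell\to0$. Since our curves are uniformly bounded, (F1) gives
\[
\lim_{\ell\to0}\limsup_{m\to\infty}E[\Delta_\ell(\eta_m)^2]=0.
\]
The Hausdorff distance between $\eta^z$ and $\eta_m$ is at most $2w_z$, and $w_z\le\Delta_\ell(\eta_m)$. Using Lemma \ref{lem:window}, we get
\[
\Big|T_{r,m}(H)-\kappa_mE\big[H(\eta_m)\mu_m(\varphi)\big]\Big|\le C(H)\,E\big[\mu_m(\varphi)\Delta_\ell(\eta_m)\big].
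\]
By the Cauchy--Schwarz inequality and (F2), the right side vanishes as $m\to\infty$ and then $r\to0$. By (F1) and the uniform integrability in (F2), $E[H(\eta_m)\mu_m(\varphi)]\to E[H(\KK)\mu(\varphi)]$.
\end{proof}

Since $\mu$ has support $\KK$, we can fix once and for all a test function $\varphi_0$ with $E\mu(\varphi_0)>0$. Take $\varphi=\varphi_0$ and $H=1$. Lemma \ref{lem:T} bounds $T_{r,m}(1)$ from below, so Proposition \ref{prop:key} yields, for all small $r$,
\begin{equation}\label{eq:abound}
\limsup_{R\to\infty}a_r(R)\le C\big(1+EJ_r^{\varphi_0}(\KK)\big)<\infty .
\end{equation}

\section{Proofs of the main results}\label{se:proof}

\subsection{Existence of the limit}

\begin{prop}\label{prop:cauchy}
For all small $r$ and all $s,s'\in[r/2,r]$,
\[
E|J_s(\KK)-J_{s'}(\KK)|\le Cr^\delta.
\]
\end{prop}

\begin{proof}
Assume $s\ne s'$, and define two continuous functions on $\HH$ by
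\[
D=J_s-J_{s'},\qquad H=\min\{1,\,r^{-1/8}D_+\}.
\]
Changing a set inside a ball of radius $r^{3/4}$ changes its $s$- and $s'$-neighborhoods only inside the concentric ball of radius $2r^{3/4}$. So it changes $D$ by at most $Cr^{\beta-3}r^{9/4}\le Cr^{1/4}$, and $H$ by at most $Cr^{1/8}$. Thus $H$ is $r$-stable for small $r$.

We have $D_+\le HD+r^{1/8}$. Applying Proposition \ref{prop:key} to both $s$ and $s'$ gives
\begin{equation}\label{eq:Dplus}
E[D(\KK)_+]\le\liminf_{m\to\infty}\Big(\big[a_r(sm)-a_r(s'm)\big]\,T_{r,m}(H)\Big)+Cr^\delta .
\end{equation}
We claim that $\liminf_m[a_r(sm)-a_r(s'm)]\le0$. If not, put $t=s/s'$. Then there is $\varepsilon>0$ with $a_r(tR)\ge a_r(R)+\varepsilon$ for all large $R$. If $t>1$, this gives $a_r(t^nR)\to\infty$, contrary to \eqref{eq:abound}. If $t<1$, it gives $a_r(t^{-n}R)\to-\infty$, contrary to $a_r\ge0$. This proves the claim.

Since $0\le T_{r,m}(H)\le C$, the lower limit in \eqref{eq:Dplus} is at most $0$. Exchanging $s$ and $s'$ finishes the proof.
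\end{proof}

Summing over dyadic scales, we obtain an integrable random variable $J^\varphi$, which is a measurable function of $\KK$, such that
\begin{equation}\label{eq:L1}
E|J_r^\varphi(\KK)-J^\varphi|\le Cr^\delta,\qquad r\in(0,1).
\end{equation}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By \eqref{eq:L1} for $\varphi_0$, the bound \eqref{eq:abound} is uniform over small $r$. Hence
\[
c_0=\limsup_{r\to0}\limsup_{m\to\infty}\kappa_m\,a_r(rm)
\]
is finite. It does not depend on $\varphi$.

Let $H:\HH\to[0,1]$ be Lipschitz. It is $r$-stable for all sufficiently small $r$. Proposition \ref{prop:key}, Lemma \ref{lem:T}, \eqref{eq:L1} and the uniform bound on $a_r$ give, for each $t\in[1/2,1]$,
\begin{equation}\label{eq:ident}
\lim_{r\to0}\limsup_{m\to\infty}\Big|E[H(\KK)J^\varphi]-\kappa_m\,a_r(trm)\,E[H(\KK)\mu(\varphi)]\Big|=0 .
\end{equation}
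With $t=1$ we conclude that $E[H(\KK)J^\varphi]=c_0E[H(\KK)\mu(\varphi)]$. Bounded Lipschitz functions determine finite measures on $\HH$, and both $J^\varphi$ and $\mu(\varphi)$ are functions of $\KK$. Therefore $J^\varphi=c_0\mu(\varphi)$ almost surely.

By \eqref{eq:L1}, it only remains to show that $c_0>0$. Suppose that $c_0=0$. Let $G\subset\Dmo$ be compact, and choose $\varphi$ equal to $1$ near $G$. For small $r$, \eqref{eq:L1} gives
\[
E\Vol(B(\KK\cap G,r))\le Cr^{3-\beta+\delta}.
\]
So the least number of balls of radius $2r$ that cover $\KK\cap G$ has mean at most $Cr^{\delta-\beta}$. By Fatou's lemma, $\dim_H(\KK\cap G)\le\beta-\delta$ almost surely. Only two points of $\KK$ lie outside $\Dmo$, so exhausting $\Dmo$ by compact sets contradicts (F3).
\end{proof}

\subsection{Almost sure convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r_k=k^{-2/\delta}$. The errors in Theorem \ref{thm:rate} are summable along $(r_k)$, so $J^\varphi_{r_k}(\KK)\to c_0\mu(\varphi)$ almost surely. Since $r^{3-\beta}J^\varphi_r(\KK)$ is monotone in $r$ and $r_{k+1}/r_k\to1$, the same convergence holds as $r\to0$ continuously.

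Fix a countable family of test functions such that, whenever $G\subset O\subset\Dmo$ with $G$ compact and $O$ open and non-empty, some member of the family lies between $1_G$ and $1_O$. We work on the almost sure event that convergence holds for every member.

Let $\overline V\subset\Dmo$. If $\varphi\le1$ has support in the interior $V^\circ$, and $\varphi'=1$ on a neighborhood of $\overline V$, then for small $r$,
\[
J_r^{\varphi}(\KK)\le r^{\beta-3}\Vol(B(\KK\cap V,r))\le J_r^{\varphi'}(\KK).
\]
Let $r\to0$ and optimize over the family. All limit points of the middle term then lie between $c_0\mu(V^\circ)$ and $c_0\mu(\overline V)$. This proves \eqref{eq:main} when $\mu(\partial V)=0$.

Finally, let $V$ be a dyadic box with closure in $\Dmo$, and let $O_\varepsilon$ be the open $\varepsilon$-neighborhood of $\partial V$. For small $\varepsilon$, (F1), (F2) and (F4) give
\[
E\mu(\partial V)\le E\mu(O_\varepsilon)\le\liminf_{n\to\infty}E\mu_{2^n}(O_\varepsilon)\le C(V)\,\varepsilon .
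\]
Thus $\mu(\partial V)=0$ almost surely, and there are only countably many such boxes.
\end{proof}

\subsection{The scaling factor}

\begin{proof}[Proof of Corollary \ref{cor:scaling}]
Fix $t\in[1/2,1]$. Taking $H=1$ and $\varphi=\varphi_0$ in \eqref{eq:ident}, we get
\[
\lim_{r\to0}\limsup_{m\to\infty}|\kappa_m\,a_r(trm)-c_0|=0.
\]
The case $t=1$, with $m$ replaced by $tm$, gives the same statement for $\kappa_{tm}\,a_r(trm)$. As $c_0>0$, it follows that $\kappa_{tm}/\kappa_m\to1$. The map $m\mapsto\kappa_m$ is measurable, so the uniform convergence theorem for slowly varying functions \cite[Theorem 1.2.1]{BGT} makes this convergence uniform in $t\in[1/2,1]$. By (F4), $\kappa_{2^n}$ converges, and hence so does $\kappa_m$. The limit is positive and finite by (F2).
\end{proof}

\end{document}
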